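\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\large\bf On the fourth cumulant bound for vector-valued multiple integrals:\\ a proof without contractions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract:}
Noreddine and Nourdin bounded the error in the Gaussian approximation of a vector of multiple integrals by an explicit function of the variances and fourth cumulants of its components. We give a short proof of their theorem, with smaller constants, which uses no product formula, no contractions and no counting of permutations. One spectral estimate handles two integrals of different orders. Since differentiation lowers the order by one, the Poincar\'e inequality reduces two integrals of the same order to that same estimate.

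\medskip
\noindent{\bf Keywords:} Fourth moment theorem; Malliavin calculus; Multiple integrals; Poincar\'e inequality.

\medskip
\noindent{\bf Mathematics Subject Classification:} 60F05; 60G15; 60H05; 60H07.
}

\section{Introduction}

Fix a Brownian motion on $[0,T]$, and write $I_q(f)$ for the multiple Wiener--It\^o integral of a symmetric kernel $f\in L^2([0,T]^q)$. For a centered random variable $G$, put $\chi_4(G)=E[G^4]-3E[G^2]^2$. By the following result from \cite{NP,PT}, the joint asymptotic normality of multiple integrals can be checked one component at a time.

\begin{thm}[Nualart--Peccati--Tudor]\label{npt}
Fix $q_1,\ldots,q_d\geq1$. Suppose that the covariance matrices of the vectors $F_n=(I_{q_1}(f_{1,n}),\ldots,I_{q_d}(f_{d,n}))$ converge to $C$. Then $F_n$ converges in law to $\mathcal N_d(0,C)$ if and only if $\chi_4(I_{q_i}(f_{i,n}))\to0$ for every $i$.
\end{thm}

Quantitative versions rest on the Malliavin derivative $D$. For a vector $F=(F_1,\ldots,F_d)$ with $F_i=I_{q_i}(f_i)$ and covariance matrix $C$, set
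\[
\Delta_C(F)=\sqrt{\sum_{i,j=1}^d E\Big[\Big(C_{ij}-\frac1{q_j}\langle DF_i,DF_j\rangle\Big)^2\Big]}.
\]
Nualart and Ortiz-Latorre \cite{NOL} proved Theorem \ref{npt} by showing that this quantity tends to zero. Nourdin, Peccati and R\'eveillac \cite{NPRev} showed that it controls the Wasserstein distance from $F$ to $\mathcal N_d(0,C)$ when $C$ is invertible. Our subject is the main estimate of Noreddine and Nourdin, which bounds it in terms of the individual components.

\begin{thm}[{see \cite[Theorem 1.5]{NN}}]\label{main}
Let $d,q_1,\ldots,q_d\geq1$, let $F$ be as above, and put $x_i=\chi_4(F_i)$ and $y_i=E[F_i^2]$. Then $\Delta_C(F)\leq\sum_{i,j=1}^d\psi_{ij}$, where
\begin{align*}
\psi_{ij}&=\sqrt{2\sum_{r=1}^{q_i-1}\binom{2r}{r}}\;|x_i|^{1/2}
&&\text{if }q_i=q_j,\\
\psi_{ij}&=\sqrt{2y_j}\,|x_i|^{1/4}+\sum_{r=1}^{q_i\wedge q_j-1}\sqrt{2(q_i+q_j-2r)!}\,\binom{q_j}{r}|x_i|^{1/2}
&&\text{if }q_i\neq q_j.
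\end{align*}
\end{thm}

We obtain it, constants included, from the following sharper inequality.

\begin{thm}\label{sharp}
In the setting of Theorem \ref{main}, each $x_i$ is nonnegative and
\begin{equation}\label{bound}
\Delta_C(F)^2\leq\sum_{(i,j):\,q_i=q_j}2(q_i-1)\sqrt{x_ix_j}
\;+\sum_{(i,j):\,q_i<q_j}\sqrt{(2y_i^2+x_i)\,x_j}.
\end{equation}
\end{thm}

The proof in \cite{NN} expands both $\langle DF_i,DF_j\rangle$ and $\chi_4(F_i)$ in contractions of the kernels. This takes the product formula and a count of permutations, after which the two expansions are compared term by term.\footnote{We do not treat the second result of \cite{NN}, a formula for joint cumulants that is independent of Theorem \ref{main}. As printed in the September 2010 version (Theorem 1.6 there), that formula needs a correction. For $F=(B_1,B_1,B_1^2-1)$ with $B_1$ standard Gaussian, and $(l_1,l_2,l_3)=(e_1,e_2,e_3)$, its sum is empty, while the joint cumulant equals $2$.}
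In dimension one, Ledoux \cite{Led} and Azmoodeh, Campese and Poly \cite{ACP} replaced such computations by a spectral argument. Campese, Nourdin, Peccati and Poly \cite{CNPP} extended it to vectors, and our treatment of different orders follows theirs. For two components $F,G$ of the same order $q$, however, their argument leaves over the scalar product of the projections of $F^2$ and $G^2$ on the chaos of order $2q$. To control it they return to a contraction identity of Nourdin and Rosi\'nski \cite{NR}. The closest quantitative argument we know is that of D\"obler, Vidotto and Zheng \cite[Section 2.2]{DVZ}, written for the Poisson space. It is spectral too, and gives an equal-order constant that does not grow with $q$, but it also treats the top chaos by contractions.

In the proof below this scalar product never appears. We apply the Poincar\'e inequality to $\langle DF,DG\rangle$, so that each resulting term pairs an integral of order $q-1$ with one of order $q$. The estimate for different orders then does all the work. The idea of applying the Poincar\'e inequality to such a quantity comes from the second order inequalities of Chatterjee \cite{Cha} and Nourdin, Peccati and Reinert \cite{NPRei}. Pairings with chaoses of lower order are used by Herry, Malicet and Poly \cite{HMP} to characterize asymptotic normality.

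Section 2 recalls the few facts we need, and Section 3 contains the proofs.

\section{Preliminaries on Malliavin calculus}

Everything in this section is standard; see \cite[Chapter 1]{Nua}. Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$. The Brownian case is $\HH=L^2([0,T])$. Choose an orthonormal basis $(e_a)$ of $\HH$, so that the $X_a=X(e_a)$ are independent standard Gaussian variables. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

For a multi-index $\alpha$, let $H_\alpha=\prod_aH_{\alpha_a}(X_a)$ be the corresponding product of monic Hermite polynomials. Then $E[H_\alpha H_\beta]=\alpha!\,{\bf 1}_{\{\alpha=\beta\}}$. The closed span $\cH_k$ of the $H_\alpha$ with $|\alpha|=k$ is the $k$th Wiener chaos, that is, the space of multiple integrals of order $k$. Let $J_k$ be the orthogonal projection on it. Every $G\in\cH_k$ has moments of all orders and satisfies $E\|DG\|_\HH^2=k\|G\|^2$.

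By a \emph{polynomial} we mean a polynomial in finitely many of the $X_a$. For polynomials $U,V$, put
\[
LV=\sum_a(\partial_a^2V-X_a\partial_aV),\qquad
\Gamma(U,V)=\langle DU,DV\rangle_\HH=\sum_a\partial_aU\,\partial_aV.
\]
If $V$ has degree at most $m$, then $V=\sum_{k\leq m}J_kV$. A polynomial $V$ lies in $\cH_k$ if and only if $LV=-kV$, and for $k\geq1$ we then have $\partial_aV\in\cH_{k-1}$. Gaussian integration by parts gives
\begin{equation}\label{ipp}
E[\Gamma(U,V)]=-E[U\,LV]=\sum_{k\geq1}k\,E[J_kU\,J_kV].
\end{equation}
Taking $U=V$ yields the Poincar\'e inequality $\Var(V)\leq\sum_a\|\partial_aV\|^2$. Finally, the Leibniz rule gives $2\Gamma(U,G)=L(UG)-U\,LG-G\,LU$. Hence, for polynomials $U\in\cH_m$ and $G\in\cH_q$,
\begin{equation}\label{spec}
\Gamma(U,G)=\sum_{k=0}^{m+q}\frac{m+q-k}{2}\,J_k(UG).
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{sharp}}

We prove both theorems for an arbitrary isonormal process, with $F_i\in\cH_{q_i}$. The first lemma concerns a single variable.

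\begin{lemma}\label{one}
If $G\in\cH_q$ is a polynomial and $q\geq1$, then
$\displaystyle\sum_{k=1}^{2q-1}\|J_k(G^2)\|^2\leq\chi_4(G)$.
\end{lemma}

\begin{proof}
1. By (\ref{ipp}), $qE[G^4]=E[\Gamma(G^3,G)]=3E[G^2\,\Gamma(G,G)]$. Inserting (\ref{spec}), we get as in \cite{ACP}
\begin{equation}\label{acp}
\chi_4(G)=3\sum_{k=1}^{2q-1}\Big(1-\frac{k}{2q}\Big)\|J_k(G^2)\|^2\geq0.
\end{equation}

2. Since $E[G^4]=\|G\|^4+\sum_{k=1}^{2q}\|J_k(G^2)\|^2$, the lemma says that $\|J_{2q}(G^2)\|^2\geq2\|G\|^4$. We show that this is (\ref{acp}) for another variable.

Let $X'$ be an independent copy of $X$, and put $Z_a=(X_a+\mathrm{i}X'_a)/\sqrt2$, so that $E[Z^\alpha\overline{Z}{}^\beta]=\alpha!\,{\bf 1}_{\{\alpha=\beta\}}$. If a polynomial $V$ of degree at most $m$ has homogeneous part $Q=\sum c_\alpha X^\alpha$ in degree $m$, then $J_mV=\sum c_\alpha H_\alpha$, and so $\|J_mV\|^2=E|Q(Z)|^2$. Let $P$ be the homogeneous part of $G$ in degree $q$. Taking $V=G$ and $V=G^2$ gives
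\[
\|G\|^2=E|P(Z)|^2,\qquad \|J_{2q}(G^2)\|^2=E|P(Z)|^4.
\]
The polynomial $R=\operatorname{Re}P(Z)$ is harmonic and homogeneous of degree $q$ in the variables $X_a,X'_a$. Thus $LR=-qR$ in these variables, and (\ref{acp}) applies to $R$. As $e^{\mathrm{i}\theta}Z$ has the same law as $Z$, the law of $P(Z)$ is rotation invariant. The averages of $\cos^2$ and $\cos^4$ are $\frac12$ and $\frac38$, so
\[
0\leq\chi_4(R)=\tfrac38E|P(Z)|^4-3\big(\tfrac12E|P(Z)|^2\big)^2
=\tfrac38\big(\|J_{2q}(G^2)\|^2-2\|G\|^4\big).\qedhere
\]
\end{proof}

\begin{remark}
Step 2 serves only to reach the constants of Theorem \ref{main}. Identity (\ref{acp}) alone gives the lemma with an extra factor $2q/3$, and hence (\ref{bound}) up to a constant depending on the orders. The statement of the lemma is known: it follows from the contraction formula for $\chi_4$ in \cite{NP}. The passage from $V$ to $Q(Z)$ is the Segal--Bargmann isometry, and Step 2 amounts to a lower bound for the Bombieri norm of a square, for which see \cite{Raz}.
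\end{remark}

The second lemma is the estimate for different orders. Its first display is taken from the proof of \cite[Theorem 1.2]{CNPP}, with a better constant. What matters here is that the right-hand side of that display is linear in $U^2$, so it can be summed over a family at no cost.

\begin{lemma}\label{two}
Let $0\leq m<q$, let $U_1,\ldots,U_n\in\cH_m$ and $G\in\cH_q$ be polynomials, and put $S=\sum_aU_a^2$. Then
\[
\sum_{a=1}^n\|\Gamma(U_a,G)\|^2\leq\frac{m^2}{2}\sqrt{\Var(S)\,\chi_4(G)}.
\]
\end{lemma}

\begin{proof}
Let $U$ be one of the $U_a$. If a polynomial $V$ has degree less than $q-m$, then $UV$ has degree less than $q$, so $E[UGV]=0$. Hence $J_k(UG)=0$ for $k<q-m$. The remaining coefficients $(m+q-k)/2$ in (\ref{spec}) lie in $[0,m]$, and therefore
\[
\|\Gamma(U,G)\|^2\leq m\,E[UG\,\Gamma(U,G)]=\frac m4\,E[\Gamma(U^2,G^2)].
\]
Summing over $a$, and using (\ref{ipp}) and $\deg S\leq2m$, we obtain
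\[
\sum_a\|\Gamma(U_a,G)\|^2\leq\frac m4\sum_{k=1}^{2m}k\,E[J_kS\;J_k(G^2)]
\leq\frac{m^2}{2}\Big(\Var(S)\sum_{k=1}^{2m}\|J_k(G^2)\|^2\Big)^{1/2}.
\]
Since $2m<2q$, Lemma \ref{one} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Assume first that the $F_i$ are polynomials. Then $x_i\geq0$ by (\ref{acp}). Also $E[\Gamma(F_i,F_j)]=q_jC_{ij}$ by (\ref{ipp}), so that
\[
\Delta_C(F)^2=\sum_{i,j}q_j^{-2}\Var\Gamma(F_i,F_j).
\]

\emph{Different orders.} Let $q_i<q_j$. Apply Lemma \ref{two} with $U_1=F_i$ alone and $G=F_j$. As $\Var(F_i^2)=2y_i^2+x_i$, the pairs $(i,j)$ and $(j,i)$ together contribute at most
\[
2q_i^{-2}\,\|\Gamma(F_i,F_j)\|^2\leq\sqrt{(2y_i^2+x_i)\,x_j}.
\]

\emph{Equal orders.} Let $q_i=q_j=q$. Since $\partial_a\Gamma(F_i,F_j)=\Gamma(\partial_aF_i,F_j)+\Gamma(\partial_aF_j,F_i)$, the Poincar\'e inequality gives
\[
\Var\Gamma(F_i,F_j)\leq2\sum_a\|\Gamma(\partial_aF_i,F_j)\|^2+2\sum_a\|\Gamma(\partial_aF_j,F_i)\|^2.
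\]
Apply Lemma \ref{two} with $U_a=\partial_aF_i\in\cH_{q-1}$ and $G=F_j$. Here $S=\Gamma(F_i,F_i)$, and $\Var(S)\leq q^2x_i$ by (\ref{spec}) and Lemma \ref{one}. The first sum is thus at most $\frac12q(q-1)^2\sqrt{x_ix_j}$, and by symmetry so is the second. The pair $(i,j)$ therefore contributes at most $2(q-1)\sqrt{x_ix_j}$. This proves (\ref{bound}) for polynomials.

\emph{General kernels.} The truncated Hermite expansion $F_i^{(n)}=E[F_i\,|\,X_1,\ldots,X_n]$ is a polynomial in $\cH_{q_i}$. It converges to $F_i$ in $L^4(\Omega)$ by martingale convergence. So the covariances and fourth cumulants converge, and $x_i\geq0$. Moreover, $E\|DF_i^{(n)}-DF_i\|_\HH^2=q_i\|F_i^{(n)}-F_i\|^2\to0$. Hence $\langle DF_i^{(n)},DF_j^{(n)}\rangle_\HH\to\langle DF_i,DF_j\rangle_\HH$ in $L^1(\Omega)$, and almost surely along a subsequence. Fatou's lemma now gives (\ref{bound}) for $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
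By (\ref{bound}), $\Delta_C(F)$ is at most the sum of the square roots of the terms on the right-hand side. We use $(x_ix_j)^{1/4}\leq\frac12(\sqrt{x_i}+\sqrt{x_j})$ in both cases below.

If $q_i=q_j$, then $\psi_{ij}\geq2\sqrt{(q_i-1)x_i}$ because $\binom{2r}{r}\geq2$. Hence
\[
\sqrt{2(q_i-1)}\,(x_ix_j)^{1/4}\leq\tfrac12(\psi_{ij}+\psi_{ji}).
\]
If $q_i<q_j$, then
\[
\big((2y_i^2+x_i)\,x_j\big)^{1/4}\leq\sqrt{2y_i}\,x_j^{1/4}+(x_ix_j)^{1/4}\leq\psi_{ij}+\psi_{ji}.
\]
Indeed, $\sqrt{2y_i}\,x_j^{1/4}$ is the first term of $\psi_{ji}$. The term $(x_ix_j)^{1/4}$ vanishes if $q_i=1$, since $F_i$ is then Gaussian. If $q_i\geq2$, it is covered by the terms $r=1$ of $\psi_{ij}$ and $\psi_{ji}$, which are at least $\sqrt{x_i}$ and $\sqrt{x_j}$ respectively. Summing over the pairs gives $\Delta_C(F)\leq\sum_{i,j}\psi_{ij}$.
\end{proof}

\end{document}
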